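\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\MM}{\mathfrak M_+}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Iterated Copson operators: a short proof]
{A short proof of the weighted inequalities for iterated Copson operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{26D10, 47G10, 47B38}
\keywords{weighted Copson inequalities; iterated operators; Hardy's inequality.}

\begin{abstract}
K\v repela and Pick characterized the weights $u,v,w$ for which
\[
\left(\int_0^{\infty}\!\left(\int_t^\infty\!\left(\int_s^{\infty}h\right)^{\!m}u(s)\dd s\right)^{\!\frac qm}w(t)\dd t\right)^{\!\frac1q}
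\le C\left(\int_0^{\infty}h^pv\right)^{\!\frac1p}
\]
holds for all $h\ge0$. We give a short, self-contained proof of their theorem for all $p\ge1$ and $q,m>0$. It involves no discrete inequalities and no anti-discretization. Even the weighted Hardy inequality is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction and the main result}

The Copson operator and its weighted iteration act on the cone $\MM$ of non-negative measurable functions on $(0,\infty)$ by
\[
Hh(t)=\int_t^\infty h(s)\dd s,\qquad
Th(t)=\left(\int_t^\infty Hh(s)^mu(s)\dd s\right)^{\frac1m}.
\]
This note is about the optimal constant $C$ in the inequality
\begin{equation}\label{E:main}
\left(\int_0^\infty Th(t)^qw(t)\dd t\right)^{\frac1q}\le C\left(\int_0^\infty h(t)^pv(t)\dd t\right)^{\frac1p},\qquad h\in\MM,
\end{equation}
where $p\in[1,\infty)$, $q,m\in(0,\infty)$, and $u,v,w$ are \emph{weights}, that is, finite-valued members of $\MM$. Such inequalities arise in the study of optimal Sobolev embeddings and of embeddings between Lorentz-type spaces; see the references in~\cite{KP}.

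Prokhorov and Stepanov~\cite{PS1,PS2} found criteria for~\eqref{E:main} that contain an auxiliary function, namely the point at which the primitive of $w$ doubles. Criteria of another form are in~\cite{GM}. K\v repela and Pick~\cite{KP} obtained explicit conditions by discretizing two functions of the weights simultaneously. The simplest proof of these conditions known to us is that of Gogatishvili and \"Unver~\cite{GU}, who work with the mirror image of~\eqref{E:main} and also prove the case $p=1$. They discretize only the primitive of $w$, quote the continuous and the discrete Hardy inequalities, and then convert the resulting sums back to integrals, case by case.

The proof below needs no such conversion. We parametrize the half-line by $x=\int_0^tw$ and compare the points corresponding to $x$ and $2x$. The resulting splitting of $Th$ is essentially that of~\cite[Section~2]{PS2}, and we add two observations to it. First, if test functions are combined by a maximum instead of a sum, their supports may overlap freely. One can therefore work throughout with the norm of the functional $h\mapsto Th(t)$, never localizing it, and the relation between $p$ and $m$ plays no role in the main argument. Second, the necessity of the most delicate condition, $A_3<\infty$, follows from one application of Hardy's inequality to a suitable sum of two measures.

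The individual tools are familiar. Maxima of test functions occur in the factorization theory of Nikishin and Maurey (see~\cite[Chapter~VI]{GR}), and linearizing a supremum is a classical device. Lemma~\ref{L:upper}(i) is a continuous form of~\cite[Proposition~2.1]{GHS}. Lemma~\ref{L:hardy} is the well-known Hardy inequality~\cite{Ma,SS,Si}, which we prove only because it is immediate from the other two lemmas. Other recent proofs of it are in~\cite{GP,Ka}; both \cite{Si} and \cite{Ka} transfer measures to Lebesgue measure, as we do.

Let us fix the notation. We write $A\ls B$ if $A\le cB$ with $c$ depending only on the exponents, and $A\approx B$ if $A\ls B\ls A$. We agree that $0\cdot\infty=0$, $1/0=\infty$ and $\infty^0=1$. Put $\|h\|=(\int_0^\infty h^pv)^{1/p}$, so that
\[
C=\sup_{\|h\|\le1}\|Th\|_{L^q(w)}.
\]
Let $U(t,z)=\int_t^zu$ if $t<z$, and $U(t,z)=0$ otherwise. Further, let
\begin{gather*}
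W(t)=\int_0^tw,\qquad \vp(t)=\left(\int_0^tU(s,t)^{\frac qm}w(s)\dd s\right)^{\frac1q},\\
V(t)=\left(\int_t^\infty v^{1-p'}\right)^{\frac1{p'}}\ \text{ if }p>1,\qquad
V(t)=\esssup_{s>t}\frac1{v(s)}\ \text{ if }p=1,
\end{gather*}
where $p'=\frac p{p-1}$. Set $r=\frac{pq}{p-q}$ if $q<p$, and $\rho=\frac{pm}{p-m}$ if $m<p$. Whenever the exponents are defined, put
\begin{gather*}
P(t)=\sup_{z>t}U(t,z)^{\frac1m}V(z),\qquad
\psi(t)=\sup_{z>t}U(t,z)^{\frac qm}V(z)^r,\\
Q(t)=\left(\int_t^\infty U(t,s)^{\frac\rho m}V(s)^{\rho-p'}v(s)^{1-p'}\dd s\right)^{\frac1\rho},\\
Q^*(t)=\left(\int_t^\infty U(t,s)^{\frac\rho p}u(s)V(s)^\rho\dd s\right)^{\frac1\rho}.
\end{gather*}
The quantities introduced in~\cite{KP} are then
\begin{align*}
A_1&=\sup_{t>0}\vp(t)V(t), &
A_2&=\left(\int_0^\infty W^{\frac rp}P^rw\right)^{\frac1r},\\
A_3&=\left(\int_0^\infty\vp^{\frac{rq}p}\psi\,w\right)^{\frac1r}, &
A_4&=\sup_{t>0}W(t)^{\frac1q}Q(t),\\
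A_5&=\left(\int_0^\infty W^{\frac rp}Q^rw\right)^{\frac1r},
\end{align*}
together with $A_4^*$ and $A_5^*$, in which $Q^*$ replaces $Q$.

\begin{theorem}\label{T:main}
Let $p\in[1,\infty)$, $q,m\in(0,\infty)$, and let $u,v,w$ be weights.

\textup{(a)} If $p\le m$ and $p\le q$, then $C\approx A_1$.

\textup{(b)} If $p\le m$ and $q<p$, then $C\approx A_2+A_3$.

\textup{(c)} If $m<p$ and $p\le q$, then $C\approx A_1+A_4^*$.

\textup{(d)} If $m<p$ and $q<p$, then $C\approx A_3+A_5^*$.

\noindent
Assume in addition that $p>1$. If $m\ge1$ or $V$ is finite on $(0,\infty)$, then $A_4\approx A_4^*$ in \textup{(c)} and $A_5\approx A_5^*$ in \textup{(d)}. If $\vp>0$ on $(0,\infty)$, then $C\approx A_1+A_4$ in \textup{(c)} and $C\approx A_3+A_5$ in \textup{(d)}.
\end{theorem}

For $p>1$ this contains the main theorem of K\v repela and Pick \cite[Theorem~1.1]{KP}, where $0<\vp<\infty$ is assumed throughout. For $p=1$ it gives \cite[Theorem~1.3]{KP}. Indeed, in that case $1/v\le V$ a.e., and so
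\[
\sup_{z>t}g(z)V(z)^\gamma=\esssup_{z>t}g(z)v(z)^{-\gamma}
\]
for every nondecreasing $g\ge0$, $\gamma>0$ and $t\ge0$. The supplementary criteria of \cite[Proposition~1.2 and Corollary~1.4]{KP} are not discussed here.

\section{Proofs}

We first prove three lemmas. In them, $q\in(0,\infty)$ is arbitrary and $\nu$ is a Borel measure on $(0,\infty)$ such that $N(t)=\nu((0,t])$ is finite for every $t$. For $x>0$ put
\[
t_x=\inf\{t>0:N(t)\ge x\}\in(0,\infty],\qquad I_x=[t_x,t_{2x}).
\]
Every function on $(0,\infty)$ is given the value $0$ at $\infty$. Since $N$ is right-continuous, $t_x\le t$ if and only if $x\le N(t)$. Hence $I_x=\{t:x\le N(t)<2x\}$, $\nu(I_x)\le2x$, and $t_x\to\infty$ as $x\to\infty$. Moreover,
\begin{equation}\label{E:change}
\int f\dd\nu=\int_0^\infty f(t_x)\dd x
\end{equation}
for every Borel function $f\ge0$, because this is true for $f=\chi_{(0,t]}$. For nonincreasing $f\ge0$ define
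\[
[f]_{q,\nu}=
\begin{cases}
\sup_{t>0}N(t)^{\frac1q}f(t)&\text{if }p\le q,\\[4pt]
\left(\int N^{\frac rp}f^r\dd\nu\right)^{\frac1r}&\text{if }q<p.
\end{cases}
\]
The identity $1+\frac rp=\frac rq$ will be used repeatedly.

The letter $S$ stands for either $H$ or $T$. All that matters is that $S$ is positively homogeneous and order preserving, and that $Sh$ is nonincreasing. We write
\[
S^\sharp(t)=\sup_{\|h\|\le1}Sh(t).
\]
H\"older's inequality and its converse say that $H^\sharp=V$.

\begin{lemma}[lower bound]\label{L:lower}
One has $[S^\sharp]_{q,\nu}\ls\sup_{\|h\|\le1}\|Sh\|_{L^q(\nu)}$.
\end{lemma}

\begin{proof}
Denote the supremum by $K$ and assume that $K<\infty$. If $\|h\|\le1$, then $N(t)^{1/q}Sh(t)\le K$ for all $t$, which settles the case $p\le q$.

Let $q<p$. For $k$ in a finite set of integers, take any $h_k\in\MM$ with $\|h_k\|\le1$, and put
\[
c_k=2^{\frac kq}Sh_k(t_{2^k})\le K,\qquad h=\max_kc_k^{r/p}h_k,\qquad \Sigma=\sum_kc_k^r.
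\]
Then $\|h\|^p\le\Sigma$. For $2^{k-1}<x<2^k$ we have
\[
Sh(t_x)^q\ge c_k^{rq/p}Sh_k(t_{2^k})^q=2^{-k}c_k^r.
\]
By~\eqref{E:change}, $\frac12\Sigma\le\int(Sh)^q\dd\nu\le K^q\Sigma^{q/p}$, so $\Sigma\ls K^r$. Taking the supremum over all choices gives $\sum_{k\in\mathbb Z}2^{kr/q}S^\sharp(t_{2^k})^r\ls K^r$. The sets $I_{2^k}$ cover $\{N>0\}$, and therefore
\[
[S^\sharp]_{q,\nu}^r=\sum_{k\in\mathbb Z}\int_{I_{2^k}}N^{\frac rp}(S^\sharp)^r\dd\nu
\le\sum_{k\in\mathbb Z}2^{(k+1)\frac rq}S^\sharp(t_{2^k})^r\ls K^r.\qedhere
\]
\end{proof}

\begin{lemma}[upper bounds]\label{L:upper}
\textup{(i)} If $g\in\MM$ and $\alpha>0$, then
\[
\int\left(\int_t^\infty g\right)^\alpha\dd\nu(t)\ls\int_0^\infty\left(\int_{I_x}g\right)^\alpha\dd x.
\]

\textup{(ii)} If $\|h\|\le1$ and $h_x=h\chi_{I_x}$, then
\[
\int_0^\infty Sh_x(t_x)^q\dd x\ls[S^\sharp]_{q,\nu}^q.
\]
\end{lemma}

\begin{proof}
(i) Let $\gamma(x)=\int_{I_x}g$. Then $\int_{t_x}^\infty g=\sum_{j\ge0}\gamma(2^jx)$, and $\|\gamma(2^j\cdot)\|_{L^\alpha}=2^{-j/\alpha}\|\gamma\|_{L^\alpha}$. Now use~\eqref{E:change} and the subadditivity of $\|\cdot\|_{L^\alpha}^{\min\{1,\alpha\}}$.

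(ii) Assume that $[S^\sharp]_{q,\nu}<\infty$, and put $F(x)=x^{1/q}S^\sharp(t_x)$. Since $x\le N(t_x)$ whenever $t_x<\infty$, we have
\[
F\le[S^\sharp]_{q,\nu}\ \text{ if }p\le q,\qquad
\int_0^\infty F(x)^r\frac{\mathrm dx}x\le[S^\sharp]_{q,\nu}^r\ \text{ if }q<p.
\]
In particular, the monotone function $S^\sharp(t_x)$ is finite, and $Sh_x(t_x)\le S^\sharp(t_x)\|h_x\|$ by homogeneity. The integral in (ii) is thus at most $\int_0^\infty F(x)^q\|h_x\|^q\frac{\mathrm dx}x$. By Tonelli's theorem,
\[
\int_0^\infty\|h_x\|^p\frac{\mathrm dx}x=\int_{\{N>0\}}h(t)^pv(t)\int_{N(t)/2}^{N(t)}\frac{\mathrm dx}x\dd t\le\log2.
\]
If $p\le q$, the claim follows from $\|h_x\|^q\le\|h_x\|^p$. If $q<p$, it follows from H\"older's inequality with exponents $\frac rq$ and $\frac pq$.
\end{proof}

\begin{lemma}[Hardy's inequality]\label{L:hardy}
One has $\sup_{\|h\|\le1}\|Hh\|_{L^q(\nu)}\approx[V]_{q,\nu}$.
\end{lemma}

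\begin{proof}
Take $S=H$. Lemma~\ref{L:lower} gives the lower bound. Since $\int_{I_x}h=Hh_x(t_x)$, the two parts of Lemma~\ref{L:upper} give the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We begin with (a)--(d). If $u,w$ are replaced by $\min\{u,n\}$, $\min\{w,n\}$ and $n\to\infty$, then all the quantities in (a)--(d) increase to their original values. So we may assume that $u$ and $w$ are bounded.

From now on, $t_x$ and $I_x$ refer to the measure $w(t)\dd t$. Put
\[
a=\frac qm,\qquad \Phi=\vp^q,\qquad M=T^\sharp,\qquad B=[M]_{q,\,w\mathrm dt}.
\]
It is enough to prove that
\begin{equation}\label{E:goal}
C\approx A_1+B\ \text{ if }p\le q,\qquad C\approx A_3+B\ \text{ if }q<p.
\end{equation}
Indeed, apply Lemma~\ref{L:hardy} with the exponent $m$ and the measure $u(s)\chi_{(t,\infty)}(s)\dd s$. It shows that $M\approx P$ if $p\le m$, and $M\approx Q^*$ if $m<p$. Hence $B$ is equivalent to $A_2$, $A_4^*$ and $A_5^*$ in the cases (b), (c) and (d), respectively. In the case (a) we get $B\ls A_1$, because $W(t)U(t,z)^a\le\Phi(z)$.

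We collect what is needed for both halves of~\eqref{E:goal}. By~\eqref{E:change}, $\Phi(z)=\int_0^\infty U(t_x,z)^a\dd x$. Since $W(t_x)=x$ whenever $t_x<\infty$, for $q<p$ we also have
\[
A_3^r=\int_0^\infty\Phi(t_x)^{\frac rp}\psi(t_x)\dd x,\qquad
B^r=\int_0^\infty x^{\frac rp}M(t_x)^r\dd x.
\]
As $Hh$ is nonincreasing,
\begin{equation}\label{E:point}
U(t,z)^{\frac1m}Hh(z)\le Th(t),\quad\text{and so}\quad U(t,z)^{\frac1m}V(z)\le M(t).
\end{equation}
Each Borel map $\zeta\colon(0,\infty)\to(0,\infty]$ defines a measure $\mu_\zeta$ on $(0,\infty)$ by
\[
\int f\dd\mu_\zeta=\int_0^\infty U(t_x,\zeta(x))^af(\zeta(x))\dd x.
\]
The formula for $\Phi$ and the inequality~\eqref{E:point} yield
\begin{equation}\label{E:mu}
\mu_\zeta((0,z])\le\Phi(z)<\infty,\qquad \int(Hh)^q\dd\mu_\zeta\le\int_0^\infty(Th)^qw.
\end{equation}
Let $\mu$ be the measure corresponding to $\zeta(x)=t_{2x}$, and let
\[
G(z)=\mu((0,z])=\int_0^{W(z)/2}U(t_y,t_{2y})^a\dd y.
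\]

\emph{Sufficiency.} Let $\|h\|\le1$. On $I_x$ we have $Hh=Hh_x+Hh(t_{2x})$. Hence Lemmas~\ref{L:upper} and~\ref{L:hardy} give
\begin{align*}
\int_0^\infty(Th)^qw&\ls\int_0^\infty\left(\int_{I_x}(Hh)^mu\right)^a\dd x\\
&\ls\int_0^\infty Th_x(t_x)^q\dd x+\int(Hh)^q\dd\mu\ls B^q+[V]_{q,\mu}^q.
\end{align*}
If $p\le q$, then $[V]_{q,\mu}\le A_1$ because $G\le\Phi$, and we are done. Let $q<p$. If $t_{2x}<\infty$, then
\[
G(t_{2x})\le\int_0^x\bigl(U(t_y,t_x)+U(t_x,t_{2x})\bigr)^a\dd y\ls\Phi(t_x)+xU(t_x,t_{2x})^a.
\]
Using $a(1+\frac rp)=\frac rm$ and~\eqref{E:point}, we conclude that
\begin{align*}
[V]_{q,\mu}^r&=\int_0^\infty G(t_{2x})^{\frac rp}U(t_x,t_{2x})^aV(t_{2x})^r\dd x\\
&\ls\int_0^\infty\Phi(t_x)^{\frac rp}\psi(t_x)\dd x+\int_0^\infty x^{\frac rp}U(t_x,t_{2x})^{\frac rm}V(t_{2x})^r\dd x\\
&\le A_3^r+B^r.
\end{align*}

\emph{Necessity.} Lemma~\ref{L:lower} with $S=T$ gives $B\ls C$. By~\eqref{E:point}, $\vp(z)Hh(z)\le\|Th\|_{L^q(w)}$, whence $A_1\le C$. It remains to prove that $A_3\ls C$ when $q<p$.

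Let $t_x<\infty$, and apply Lemma~\ref{L:upper}(i) to $g=u\chi_{(0,t_x)}$. The integral $\int_{I_y}g$ equals $U(t_y,t_{2y})$ for $y\le x/2$, is at most $U(t_{x/2},t_x)$ for $x/2<y<x$, and vanishes for $y\ge x$. Thus
\[
\Phi(t_x)\ls G(t_x)+xU(t_{x/2},t_x)^a.
\]
Moreover, by~\eqref{E:point},
\[
U(t_{x/2},t_x)^{\frac{ar}p}\psi(t_x)\le\sup_{z>t_x}U(t_{x/2},z)^{\frac rm}V(z)^r\le M(t_{x/2})^r.
\]
Since $\int_0^\infty x^{r/p}M(t_{x/2})^r\dd x=2^{r/q}B^r\ls C^r$, these two estimates imply
\begin{equation}\label{E:last}
A_3^r\ls\int_0^\infty G(t_x)^{\frac rp}\psi(t_x)\dd x+C^r.
\end{equation}

To bound the integral, take a nonempty finite set $Z$ of positive rationals and put
\[
\psi_Z(t)=\max_{z\in Z}U(t,z)^aV(z)^r.
\]
Let $\zeta(x)$ be the least $z\in Z$ at which this maximum is attained for $t=t_x$. Then $\zeta$ is a Borel map, and $\zeta(x)>t_x$ whenever $\psi_Z(t_x)>0$. By~\eqref{E:mu}, the measure $\nu=\mu+\mu_\zeta$ satisfies $\int(Hh)^q\dd\nu\le2C^q$ for $\|h\|\le1$. Hence $[V]_{q,\nu}\ls C$ by Lemma~\ref{L:hardy}. Since $G$ is nondecreasing, $G(z)\le\nu((0,z])$ and $\mu_\zeta\le\nu$, we obtain
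\[
\int_0^\infty G(t_x)^{\frac rp}\psi_Z(t_x)\dd x\le\int G^{\frac rp}V^r\dd\mu_\zeta\le[V]_{q,\nu}^r\ls C^r.
\]
Now let $Z$ increase to the set of all positive rationals. As $U(t,\cdot)$ is continuous and $V$ is nonincreasing, approximating each $z$ from the left shows that $\psi_Z\uparrow\psi$. Monotone convergence and~\eqref{E:last} give $A_3\ls C$. This proves~\eqref{E:goal}, and with it (a)--(d).

\emph{The conditions without asterisks.} Let $p>1$ and $m<p$, and let the weights be arbitrary again. The identity
\[
\left(\int_b^cg\right)^\alpha=\alpha\int_b^c\left(\int_b^sg\right)^{\alpha-1}g(s)\dd s
=\alpha\int_b^c\left(\int_s^cg\right)^{\alpha-1}g(s)\dd s
\]
holds for integrable $g\ge0$ and $\alpha>0$. If $\alpha\ge1$, it extends to all $g\in\MM$ by monotone convergence. Note that $\frac\rho m=1+\frac\rho p$, and that $\frac\rho{p'}\ge1$ exactly when $m\ge1$. So if $m\ge1$ or $V$ is finite, then
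\begin{align*}
U(t,s)^{\frac\rho m}&=\frac\rho m\int_t^sU(t,y)^{\frac\rho p}u(y)\dd y,\\
V(y)^\rho&=\frac\rho{p'}\int_y^\infty V(s)^{\rho-p'}v(s)^{1-p'}\dd s.
\end{align*}
Tonelli's theorem now gives $Q^\rho=\frac{p'}m(Q^*)^\rho$. Hence $A_4\approx A_4^*$ in (c) and $A_5\approx A_5^*$ in (d).

It remains to consider the case when $\vp>0$ on $(0,\infty)$ and $V(z)=\infty$ for some $z$. Then $A_1=\infty$. Also, the set $\{t:w(t)U(t,z)>0\}$ has positive measure because $\vp(z)>0$. If $q<p$, then $\psi=\infty$ on this set, so $A_3=\infty$. By (c) and (d), $C=\infty$, and the last assertion of the theorem holds with both sides infinite.
\end{proof}

\end{document}
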